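\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\numberwithin{equation}{section}
\newcommand\TT{\mathbb{T}}
\newcommand\DD{\mathbb{D}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\un}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title[Similarity of shifts on Dirichlet type spaces]
{Kernels, capacity and the similarity classification of cyclic $2$-isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A cyclic analytic $2$-isometry is unitarily equivalent to the shift $S_\mu$ on a Dirichlet type space $\cD(\mu)$, and the measure $\mu$ is a complete unitary invariant. We classify these operators up to similarity. First, we show that $S_\mu$ and $S_\nu$ are similar if and only if two explicit energies, built from the Poisson integrals of $\mu$ and $\nu$, are comparable on positive measures. This criterion holds for all superharmonic weights. Second, we prove that $S_\mu$ and $S_\nu$ are similar if and only if a single density carries, up to constants, both $\mu$ to $\nu$ and the $\mu$-capacity to the $\nu$-capacity. As a consequence, every similarity class of measures is a convex cone. The size of the reproducing kernel on the diagonal does not decide similarity. The intertwining operator is obtained from an iteration of analytic majorants followed by a minimax argument.
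\end{abstract}

\maketitle

\section{Introduction}

Let $H^2$ be the Hardy space of the unit disc $\DD$, and let $m$ be normalized Lebesgue measure on $\TT=\partial\DD$. The {\it local Dirichlet integral} of $f\in H^2$ at $\lambda\in\overline\DD$ is
$$
\cD_\lambda(f):=\int_\TT\frac{|f(y)-f(\lambda)|^2}{|y-\lambda|^2}\,dm(y).
$$
For $\lambda\in\TT$, the symbol $f(\lambda)$ stands for the radial limit, and $\cD_\lambda(f)=\infty$ when there is no finite limit. Given a finite positive measure $\mu$ on $\overline\DD$, the {\it Dirichlet type space} $\cD(\mu)$ consists of the $f\in H^2$ for which
$$
\|f\|_\mu^2:=\|f\|_{H^2}^2+\cD_\mu(f)<\infty,\qquad\text{where}\quad \cD_\mu(f):=\int\cD_\lambda(f)\,d\mu(\lambda).
$$
We write $S_\mu$ for multiplication by $z$ on $\cD(\mu)$. Thus $S_0$ is the unilateral shift and $S_m$ is the Dirichlet shift.

An operator $T$ on a Hilbert space $\cH$ is a {\it $2$-isometry} if $T^{*2}T^2-2T^*T+I=0$, and it is {\it analytic} if $\bigcap_nT^n\cH=\{0\}$. Richter \cite{Ri} proved that the cyclic analytic $2$-isometries are, up to unitary equivalence, the operators $S_\mu$ with $\mu$ on $\TT$. Measures on $\overline\DD$ correspond to superharmonic weights. By a theorem of Aleman \cite{Al}, they model all cyclic analytic {\it completely hyperexpansive} operators, that is, those with $\sum_k(-1)^k\binom nkT^{*k}T^k\le0$ for every $n\geq1$.

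Richter also showed that, for measures on $\TT$, the shifts $S_\mu$ and $S_\nu$ are unitarily equivalent only if $\mu=\nu$, and he began the study of their {\it similarity}, that is, of the existence of an invertible operator $X$ with $XS_\nu=S_\mu X$. He proved that mutual absolute continuity of $\mu$ and $\nu$ is necessary, and that it is not sufficient, since the shift associated with $|1-z|^2m$ is not similar to $S_m$. Recently Ghara and Patra \cite{GP} considered the measures $|f|^2m$, where $f$ is analytic with bounded derivative. They showed that the boundary zero set of $f$ is a similarity invariant, and that the shift is similar to $S_m$ exactly when this set is empty. As far as we know, no criterion for general measures was available, even when one of the two operators is the Dirichlet shift.

In this paper we solve the problem for arbitrary $\mu$ and $\nu$. We give two criteria, in terms of the two objects studied by El-Fallah, Elmadani and Kellay in \cite{EEK}: the reproducing kernel and the capacity.

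\subsection{Reproducing kernels}
Let $k^\mu$ be the reproducing kernel of $\cD(\mu)$, and put
$$
\omega_\mu(z):=(1-|z|^2)\Big(1+\int\frac{d\mu(\lambda)}{|1-\bar\lambda z|^2}\Big),\qquad z\in\DD.
$$
If $\mu$ is carried by $\TT$, then $\omega_\mu(z)=1-|z|^2+P[\mu](z)$, where $P[\mu]$ is the Poisson integral, and \cite[Theorem 1]{EEK} states that
\begin{equation}\label{diag}
k^\mu(z,z)\asymp1+\int_0^{|z|}\frac{dr}{(1-r)\,\omega_\mu(rz/|z|)}.
\end{equation}
See \cite{BEEH} for superharmonic weights. Let $dA$ be normalized area measure. We define the {\it energy} of a finitely supported positive measure $\sigma$ on $\DD$ by
$$
\cE_\mu(\sigma):=\int_\DD\Big|\int_\DD\frac{\omega_\mu(z)^{1/2}}{(1-\bar zw)^2}\,d\sigma(z)\Big|^2\,\frac{(1-|w|^2)^2}{\omega_\mu(w)}\,dA(w).
$$
This expression involves only $\omega_\mu$. We shall see in Lemma \ref{dual} that it is comparable to the quadratic form of the normalized kernel:
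\begin{equation}\label{energy}
\cE_\mu(\sigma)\asymp\iint\omega_\mu(z)^{1/2}\,k^\mu(z,w)\,\omega_\mu(w)^{1/2}\,d\sigma(z)\,d\sigma(w).
\end{equation}

\begin{theor}\label{thkernel}
Let $\mu$ and $\nu$ be finite positive measures on $\overline\DD$. Then $S_\mu$ and $S_\nu$ are similar if and only if there is a constant $C$ such that
$$
C^{-1}\cE_\mu(\sigma)\le\cE_\nu(\sigma)\le C\,\cE_\mu(\sigma)
$$
for every finitely supported positive measure $\sigma$ on $\DD$.
\end{theor}

For Dirac masses the condition reads $\omega_\mu(z)k^\mu(z,z)\asymp\omega_\nu(z)k^\nu(z,z)$, and can be decided by \eqref{diag}. One might hope that the diagonal suffices, as it does in the curvature theorem of Kwon and Treil \cite{KT} on contractions similar to the backward shift. It does not, and no bound can be imposed on the number of atoms of $\sigma$; see (iii) below.

Every similarity is multiplication by a zero-free function $\varphi$ with $|\varphi|^2\asymp\omega_\nu/\omega_\mu$. The difficulty is to produce $\varphi$. Its modulus is prescribed only up to a bounded factor, whereas being a multiplier is a condition on its derivative. Moreover, it is not clear from the hypothesis that $\omega_\nu/\omega_\mu$ is comparable to the modulus of any analytic function. We first construct, for each test function, a quotient $G/F$ which has the right size and behaves well against this one function. The logarithms of the functions of the right size lie in a compact convex set, and a minimax argument then yields one that works for all test functions.

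\subsection{Capacity}
Suppose now that $\mu$ is carried by $\TT$. Let $\cD^h(\mu)\subset L^2(\TT)$ be the harmonic counterpart of $\cD(\mu)$ (see Section \ref{norms}). Following \cite{BD,EEK}, the {\it capacity} of an open set $U\subset\TT$ is
$$
c_\mu(U):=\inf\{\|u\|_\mu^2: u\in\cD^h(\mu),\ u\ge0,\ u\ge1\text{ a.e. on }U\},
$$
and $c_\mu(E):=\inf\{c_\mu(U):U\supset E\text{ open}\}$ for any $E\subset\TT$. Sets of capacity zero are called {\it $\mu$-polar}. Integrals against $c_\mu$ are taken in the sense of Choquet:
$$
\int_Eg\,dc_\mu:=\int_0^\infty c_\mu(\{\zeta\in E:g(\zeta)>t\})\,dt,\qquad g\ge0.
$$

\begin{theor}\label{thcap}
Let $\mu$ and $\nu$ be finite positive measures on $\TT$. Then $S_\mu$ and $S_\nu$ are similar if and only if there is a Borel function $\rho:\TT\to(0,\infty)$ such that, uniformly over all Borel sets $E\subset\TT$,
\begin{equation}\label{capcond}
\nu(E)\asymp\int_E\rho\,d\mu,\qquad \int_E\rho\,dc_\mu\lesssim c_\nu(E),\qquad \int_E\frac1\rho\,dc_\nu\lesssim c_\mu(E).
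\end{equation}
In this case one may take $\rho(\zeta)=\limsup_{r\to1}\omega_\nu(r\zeta)/\omega_\mu(r\zeta)$ wherever this number is finite and positive, and $\rho(\zeta)=1$ elsewhere.
\end{theor}

The last two inequalities in \eqref{capcond} say together that $\int g\,dc_\nu\asymp\int g\rho\,dc_\mu$ for all Borel $g\ge0$; see \eqref{choquet}. So the criterion is
$$
d\nu\asymp\rho\,d\mu\qquad\text{and}\qquad dc_\nu\asymp\rho\,dc_\mu\qquad\text{with the same }\rho.
$$
No regularity of $\rho$ is assumed. The unitary part of a $2$-isometry splits off, so each of the two theorems classifies all cyclic $2$-isometries, analytic or not (see the final remarks). Here are some consequences and complements.

\medskip
\noindent{\bf(i)} The operator $S_\nu$ is similar to the Dirichlet shift if and only if, for finitely supported $\sigma\ge0$,
$$
\cE_\nu(\sigma)\asymp\iint\log\frac{e}{|1-\bar zw|}\,d\sigma(z)\,d\sigma(w).
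$$

\noindent{\bf(ii)} If $\mu$ and $\nu$ are carried by $\TT$ and $S_\mu$ is similar to $S_\nu$, then both are similar to $S_{\mu+\nu}$. Hence every similarity class of measures on $\TT$ is a convex cone.

\medskip
\noindent{\bf(iii)} Let $K\subset\TT$ be an Ahlfors regular compact set of dimension $\delta\in[0,1)$, and let $d\mu_\beta=\dist(\cdot,K)^\beta dm$. For $0<\beta<\gamma<1$, the shifts on $\cD(\mu_\beta)$ and $\cD(\mu_\gamma)$ are similar if and only if $\beta>\delta$. Nevertheless, for all such $\beta,\gamma$ and each fixed $n$, the two energies are comparable on measures with at most $n$ atoms.

\medskip
Several of our tools come from elsewhere. The iteration in Lemma \ref{iter} is the algorithm of Rubio de Francia, as used in \cite{CJR} to factor $A_p$ weights; its use for analytic majorants is familiar from the theory of Hardy type lattices \cite{Kis}. The minimax step is Ky Fan's argument \cite{Fan}. Lemma \ref{dual} is an instance of Luecking's duality method \cite{Lu}, and the truncation in Proposition \ref{strong} is Maz'ya's \cite{Ma}. Capacitary estimates and boundary limits in $\cD(\mu)$ were studied by Chac\'on \cite{Ch} and Guillot \cite{G}; we prove the versions that we need.

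Section 2 contains norm formulas, a pointwise estimate for intertwining operators and the proof of \eqref{energy}. The test functions are built in Section 3. Theorem \ref{thkernel} is proved in Section 4. Section 5 is devoted to Theorem \ref{thcap} and to the statements (i)--(iii).

We use the following conventions.
\begin{itemize}
\item $A\lesssim B$ means $A\le CB$, where $C$ may depend on the measures and on the constants in the hypotheses, but not on the functions, points or sets involved.
\item $A\asymp B$ means $A\lesssim B\lesssim A$.
\item $\|\cdot\|_2$ is the norm of $L^2(m)$, and $k^\mu_z=k^\mu(\cdot,z)$.
\end{itemize}

\section{Preliminaries}

\subsection{Norm formulas}\label{norms}
For $u\in L^2(\TT)$ and $\lambda\in\overline\DD$, set
$$
\cD_\lambda(u):=\inf_{a\in\CC}\int_\TT\frac{|u(y)-a|^2}{|y-\lambda|^2}\,dm(y).
$$
By Fatou's lemma this is lower semicontinuous in $\lambda$. If $|\lambda|<1$, the infimum is attained at $a=P[u](\lambda)$. Suppose that $|\lambda|=1$ and that the integral is finite for some $a$. Since $|y-\lambda|\le2|y-r\lambda|$, the Cauchy--Schwarz inequality bounds $|P[u](r\lambda)-a|^2$ by $4(1-r^2)$ times this integral. So $a$ is the radial limit of $P[u]$ at $\lambda$. The definition therefore extends the one given for $H^2$. We let $\cD^h(\mu)$ be the space of $u\in L^2(\TT)$ with
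$$
\|u\|_\mu^2:=\|u\|_2^2+\int\cD_\lambda(u)\,d\mu(\lambda)<\infty.
$$

If $f\in H^2$ and $\cD_\lambda(f)<\infty$, then
\begin{equation}\label{quot}
f=f(\lambda)+(z-\lambda)q,\qquad q\in H^2,\quad\|q\|_2^2=\cD_\lambda(f).
\end{equation}
It follows that $|f(\lambda)|\le|f(0)|+\cD_\lambda(f)^{1/2}$ and $\cD_\lambda(zf)=\cD_\lambda(f)+|f(\lambda)|^2$. Hence
\begin{equation}\label{shift}
\int|f|^2d\mu\lesssim\|f\|_\mu^2,\qquad \|zf\|_\mu^2=\|f\|_\mu^2+\int|f|^2d\mu.
\end{equation}
Also, for $f\in H^2$, we have $zf\in\cD(\mu)$ if and only if $f\in\cD(\mu)$.

For every $\lambda\in\overline\DD$ we have, with absolute constants,
$$
\cD_\lambda(f)\asymp\int_\DD|f'(z)|^2\frac{1-|z|^2}{|1-\bar\lambda z|^2}\,dA(z).
$$
For $|\lambda|=1$ this is the local Douglas formula of Richter and Sundberg \cite{RS}, and equality holds. For $|\lambda|<1$ it is the Littlewood--Paley formula after a M\"obius change of variable. Consequently, for all $f$ analytic in $\DD$,
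\begin{equation}\label{area}
\|f\|_\mu^2\asymp|f(0)|^2+\int_\DD|f'|^2\omega_\mu\,dA.
\end{equation}
We shall also use the fact that the polynomials are dense in $\cD(\mu)$ \cite{Ri,Al}.

\subsection{Pointwise estimate of intertwining operators}

\begin{lem}\label{inter}
Let $X:\cD(\nu)\to\cD(\mu)$ be invertible, with $XS_\nu=S_\mu X$. Then $Xf=\varphi f$, where $\varphi$ is analytic and zero-free in $\DD$, and $|\varphi|^2\asymp\omega_\nu/\omega_\mu$.
\end{lem}

\begin{proof}
Put $\varphi=X1$. Then $Xf=\varphi f$ for polynomials, hence for all $f$. Since $1$ is in the range of $X$, the function $\varphi$ has no zeros. Fix $z\in\DD$ and let
$$
s_z(w)=\frac{1-|z|^2}{1-\bar zw},\qquad b_z(w)=\frac{w-z}{1-\bar zw}.
$$
On $\overline\DD$ we have $|s_z|\le2$ and $|b_z|\le1$. The difference quotients of both functions at the pair $(w,\lambda)$ are bounded by $(1-|z|^2)/(|1-\bar zw||1-\bar z\lambda|)$. Therefore
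\begin{equation}\label{szego}
\|s_z\|_\nu^2\le\omega_\nu(z),\qquad\|s_zb_z\|_\nu^2\le9\,\omega_\nu(z).
\end{equation}
On the disc $|w-z|\le(1-|z|)/2$ we have $\omega_\mu(w)\asymp\omega_\mu(z)$. So \eqref{area} and the mean value inequality give $(1-|z|^2)^2|g'(z)|^2\omega_\mu(z)\lesssim\|g\|_\mu^2$ for $g\in\cD(\mu)$. Taking $g=\varphi s_zb_z$, we obtain $|\varphi(z)|^2\omega_\mu(z)\lesssim\omega_\nu(z)$. The reverse inequality is the same statement for $X^{-1}$.
\end{proof}

\subsection{Duality lemma}
For $\sigma=\sum_ja_j\delta_{z_j}$ with $a_j\ge0$, put
$$
N_\mu(\sigma):=\Big\|\sum_ja_j\,\omega_\mu(z_j)^{1/2}k^\mu_{z_j}\Big\|_\mu=\sup_{\|f\|_\mu\le1}\Big|\int f\,\omega_\mu^{1/2}d\sigma\Big|.
$$
The right-hand side of \eqref{energy} equals $N_\mu(\sigma)^2$.

\begin{lem}\label{dual}
We have $N_\mu(\sigma)^2\asymp\cE_\mu(\sigma)$.
\end{lem}

\begin{proof}
Write $\omega=\omega_\mu$ and $Rf=2f+zf'$, so that $zRf=(z^2f)'$. By \eqref{shift} and \eqref{area},
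$$
\|f\|_\mu^2\asymp\|z^2f\|_\mu^2\asymp\int_\DD|zRf|^2\omega\,dA\asymp\int_\DD|Rf|^2\omega\,dA,
$$
and $R$ maps $\cD(\mu)$ onto the space of analytic functions in $L^2(\omega\,dA)$. Comparing Taylor coefficients, we find
\begin{equation}\label{repr}
f(z)=\int_\DD Rf(w)\frac{1-|w|^2}{(1-z\bar w)^2}\,dA(w).
\end{equation}
Let $dA_1=(1-|w|^2)dA$ and $H(w)=\int\omega(z)^{1/2}(1-\bar zw)^{-2}d\sigma(z)$. Then
$$
\int f\omega^{1/2}d\sigma=\int_\DD Rf\cdot\overline H\,dA_1,
$$
and the Cauchy--Schwarz inequality gives $N_\mu(\sigma)^2\lesssim\cE_\mu(\sigma)$.

For the converse, let $\Pi$ be the orthogonal projection of $L^2(dA_1)$ onto its analytic subspace. By B\'ekoll\'e's theorem \cite{Be}, $\Pi$ is bounded on $L^2(v\,dA_1)$ provided that the product of the $A_1$-means of $v$ and $1/v$ over Carleson boxes is bounded. We check this for $v=\omega/(1-|z|^2)$. Let $Q$ be a box of side $h$ and centre $z_Q$. On $Q$ we have $|1-\bar\lambda z|\lesssim|1-\bar\lambda z_Q|$ for all $\lambda\in\overline\DD$, so $1/v\lesssim1/v(z_Q)$. Next, the mean of $|1-\bar\lambda z|^{-2}$ over $Q$ is $\lesssim|1-\bar\lambda z_Q|^{-2}$. This is clear when $|1-\bar\lambda z_Q|$ exceeds a large multiple of $h$. Otherwise it follows from $A_1(Q)\asymp h^3$ and $\int_\TT(1-r^2)|1-\bar\lambda r\zeta|^{-2}dm(\zeta)\le1$. So the mean of $v$ is $\lesssim v(z_Q)$, as required.

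Now let $g=H/v$, a bounded function, and define $f$ by $Rf=\Pi g$. Then
$$
\|f\|_\mu^2\lesssim\int|g|^2v\,dA_1=\cE_\mu(\sigma),\qquad \int f\omega^{1/2}d\sigma=\int g\overline H\,dA_1=\cE_\mu(\sigma).
$$
Hence $\cE_\mu(\sigma)\lesssim N_\mu(\sigma)^2$.
\end{proof}

\section{Norm estimates of test functions}

\subsection{Analytic majorants}
The first lemma combines the contraction property of Beurling and Deny \cite{BD} with the Riesz projection.

\begin{lem}\label{major}
Let $(u_j)$ be a countable family in $\cD^h(\mu)$ with $\sum\|u_j\|_\mu^2<\infty$, and let $u=(\sum|u_j|^2)^{1/2}$. Then $\|u\|_\mu^2\le\sum\|u_j\|_\mu^2$, and there is $F\in\cD(\mu)$ such that
$$
\re F=P[u]\ge\Big(\sum|P[u_j]|^2\Big)^{1/2}\quad\text{on }\DD,\qquad\|F\|_\mu\le2\|u\|_\mu.
$$
\end{lem}

We call $F$ the {\it majorant} of the family. In particular, the majorant of a single $f\in\cD(\mu)$ satisfies $\re F\ge|f|$ and $\|F\|_\mu\le2\|f\|_\mu$.

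\begin{proof}
Fix $\lambda$ with $\sum\cD_\lambda(u_j)<\infty$, and let $a_j$ attain the infimum defining $\cD_\lambda(u_j)$. Since $|a_j|^2\le2\|u_j\|_2^2+8\cD_\lambda(u_j)$, the number $a=(\sum|a_j|^2)^{1/2}$ is finite. We have $|u-a|^2\le\sum|u_j-a_j|^2$, so $\cD_\lambda(u)\le\sum\cD_\lambda(u_j)$. This proves the first assertion.

Let $P_+$ be the Riesz projection and $F=2P_+u-\widehat u(0)$. Then $\re F=P[u]$ and $\|F\|_2\le2\|u\|_2$. If $u-a=(y-\lambda)q$ with $q\in L^2(\TT)$, then
$$
P_+u-a-\widehat q(-1)=(y-\lambda)P_+q.
$$
Hence $\cD_\lambda(F)\le4\cD_\lambda(u)$. The lower bound for $P[u]$ is Minkowski's inequality.
\end{proof}

\subsection{The radial maximal function}
For $f\in H^2$ let $f^*(y)=\sup_{0\le r<1}|f(ry)|$. The next result is needed only for Theorem \ref{thcap}. It is an analogue of Kinnunen's theorem for Sobolev spaces \cite{Ki}.

\begin{theo}\label{maximal}
If $\mu$ is carried by $\TT$, then $\|f^*\|_\mu\lesssim\|f\|_\mu$ for all $f\in\cD(\mu)$.
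\end{theo}

\begin{proof}
Since $\|f^*\|_2\lesssim\|f\|_2$, it suffices to show that $\cD_\zeta(f^*)\lesssim\cD_\zeta(f)$ for $\zeta\in\TT$, with an absolute constant. Write $f=f(\zeta)+(z-\zeta)q$ as in \eqref{quot}. Let
$$
q^\sharp(y)=\sup\{|q(z)|:z\in\DD,\ |z-y|\le8(1-|z|)\},
$$
and let $W=q^\sharp+Mq^\sharp$, where $M$ is the Hardy--Littlewood maximal operator. Then $\|W\|_2\lesssim\|q\|_2$. We claim that
\begin{equation}\label{claim}
|f(ry)-f(r\zeta)|\lesssim|y-\zeta|\,W(y),\qquad y\in\TT,\ 0\le r<1.
\end{equation}
Put $t=|y-\zeta|$ and $s=1-r$.

Suppose that $s\le2t$. Then $|f(ry)-f(\zeta)|\le3t\,q^\sharp(y)$. Moreover $|q(r\zeta)|\le q^\sharp(x)$ whenever $x\in\TT$ and $|x-\zeta|\le s$, so
$$
|f(r\zeta)-f(\zeta)|=s|q(r\zeta)|\lesssim\int_{|x-y|\le3t}q^\sharp(x)\,dm(x)\lesssim t\,W(y).
$$

Suppose that $s>2t$. On the disc $|z-ry|\le3s/4$ we have $|z-y|\le7(1-|z|)$ and $|z-\zeta|\le3s$, so $|f-f(\zeta)|\le3s\,q^\sharp(y)$ there. By Cauchy's estimate, $|f'|\le12\,q^\sharp(y)$ on the disc $|z-ry|\le s/2$, which contains $r\zeta$. This proves \eqref{claim}.

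As $f^*(\zeta)<\infty$, we deduce that $|f^*(y)-f^*(\zeta)|\lesssim|y-\zeta|W(y)$. Hence $\cD_\zeta(f^*)\lesssim\|W\|_2^2\lesssim\cD_\zeta(f)$.
\end{proof}

\subsection{Coupled majorants}
We shall work both in the disc and on the circle. Let $\tau$ be one of the following two measures:
\begin{itemize}
\item the area measure $A$ on $\DD$;
\item the measure $m+\mu$, in which case we assume that $\mu$ and $\nu$ are mutually absolutely continuous measures on $\TT$.
\end{itemize}
In either case the elements of $\cD(\mu)$ and of $\cD(\nu)$ are defined $\tau$-a.e. By \eqref{shift}, a series which converges absolutely in one of these spaces converges $\tau$-a.e. to its sum. We say that a measurable function $\rho$ with values in $(0,\infty)$ is {\it $\tau$-admissible} if there is a constant $L>0$ with the following two properties.
\begin{itemize}
\item For each $f\in\cD(\nu)$ there is $g\in\cD(\mu)$ with $\rho^{1/2}|f|\le|g|$ $\tau$-a.e. and $\|g\|_\mu\le L\|f\|_\nu$.
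\item For each $g\in\cD(\mu)$ there is $f\in\cD(\nu)$ with $\rho^{-1/2}|g|\le|f|$ $\tau$-a.e. and $\|f\|_\nu\le L\|g\|_\mu$.
\end{itemize}

\begin{lem}\label{iter}
Let $\rho$ be $\tau$-admissible and put $B=4L$. Let $f\in\cD(\nu)$ and $g\in\cD(\mu)$, not both zero. Then there are $F\in\cD(\nu)$ and $G\in\cD(\mu)$, with strictly positive real parts in $\DD$, such that
\begin{enumerate}
\item $|f|\le|F|$ and $|g|\le|G|$ in $\DD$;
\item $\|F\|_\nu+\|G\|_\mu\le4(\|f\|_\nu+\|g\|_\mu)$;
\item $B^{-1}\rho^{1/2}\le|G/F|\le B\rho^{1/2}$ $\tau$-a.e.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F_0$ and $G_0$ be the majorants of $f$ and $g$. Given $F_n$ and $G_n$, admissibility and Lemma \ref{major} provide $F_{n+1}\in\cD(\nu)$ and $G_{n+1}\in\cD(\mu)$, with nonnegative real parts, such that
$$
\rho^{1/2}|F_n|\le\re G_{n+1},\qquad\rho^{-1/2}|G_n|\le\re F_{n+1}\qquad\tau\text{-a.e.},
$$
$$
\|G_{n+1}\|_\mu\le2L\|F_n\|_\nu,\qquad\|F_{n+1}\|_\nu\le2L\|G_n\|_\mu.
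$$
Put $F=\sum_{n\ge0}B^{-n}F_n$ and $G=\sum_{n\ge0}B^{-n}G_n$. The series converge absolutely and (2) holds. Since $\re F\ge\re F_0$ and $\re G\ge\re G_0$, so does (1). Finally, $\tau$-a.e.,
$$
\rho^{1/2}|F|\le\sum_{n\ge0}B^{-n}\re G_{n+1}\le B\re G,
$$
and in the same way $\rho^{-1/2}|G|\le B\re F$. One of $F$, $G$ is not the zero function, by (1). These two inequalities then show that neither of the nonnegative harmonic functions $\re F$, $\re G$ vanishes identically. So both are strictly positive, and (3) follows.
\end{proof}

\section{The kernel criterion}

In this section we prove Theorem \ref{thkernel}. By Lemma \ref{dual}, its condition means that $N_\mu(\sigma)\asymp N_\nu(\sigma)$. If $F$ is the majorant of $f$, then $\int|f|\omega_\mu^{1/2}d\sigma\le\re\int F\omega_\mu^{1/2}d\sigma$, because $\sigma$ is positive. Therefore
\begin{equation}\label{solid}
N_\mu(\sigma)\le\sup_{\|f\|_\mu\le1}\int|f|\,\omega_\mu^{1/2}d\sigma\le2N_\mu(\sigma).
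\end{equation}

\subsection{Proof of the necessity}
Suppose that the shifts are similar, and let $\varphi$ be given by Lemma \ref{inter}. The map $f\mapsto\varphi f$ is an isomorphism of $\cD(\nu)$ onto $\cD(\mu)$, and $|\varphi f|\omega_\mu^{1/2}\asymp|f|\omega_\nu^{1/2}$. By \eqref{solid}, $N_\mu(\sigma)\asymp N_\nu(\sigma)$.

\subsection{Sufficiency}

\subsubsection{Construction of the multiplier}
The following proposition is the main step in the proofs of both theorems.

\begin{prop}\label{construct}
If $\omega_\nu/\omega_\mu$ is $A$-admissible, then $S_\mu$ and $S_\nu$ are similar.
\end{prop}

\begin{proof}
Let $\rho=\omega_\nu/\omega_\mu$, let $B$ be as in Lemma \ref{iter}, and set
$$
\cK=\big\{h\text{ analytic in }\DD:\ |\re h-\tfrac12\log\rho|\le\log B,\ \im h(0)=0\big\}.
$$
This set is convex. It is compact for locally uniform convergence, by the Borel--Carath\'eodory inequality and Montel's theorem. Let $(F,G)$ be any pair given by Lemma \ref{iter}. By continuity, (3) holds everywhere in $\DD$. So $h=\log(G/F)$ belongs to $\cK$ after subtraction of an imaginary constant, and in particular $\cK\ne\emptyset$. Moreover $h'=G'/G-F'/F$ and $|F|^2\omega_\nu\asymp|G|^2\omega_\mu$, whence
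\begin{equation}\label{onepair}
\begin{split}
\int_\DD|h'|^2\big(|F|^2\omega_\nu+|G|^2\omega_\mu\big)dA
&\lesssim\int_\DD\big(|F'|^2\omega_\nu+|G'|^2\omega_\mu\big)dA\\
&\lesssim\|F\|_\nu^2+\|G\|_\mu^2.
\end{split}
\end{equation}
The constants do not depend on the pair.

Let $C$ be a large constant. For $f\in\cD(\nu)$, $g\in\cD(\mu)$ and $r<1$, define a continuous convex function on $\cK$ by
$$
\Psi_{f,g,r}(h)=\int_{|z|<r}|h'|^2\big(|f|^2\omega_\nu+|g|^2\omega_\mu\big)dA-C\big(\|f\|_\nu^2+\|g\|_\mu^2\big).
$$
Consider finitely many such functions $\Psi_j=\Psi_{f_j,g_j,r_j}$, $1\le j\le n$, and numbers $t_j\ge0$. We claim that
\begin{equation}\label{average}
\sum_jt_j\Psi_j(h)\le0\quad\text{for some }h\in\cK.
\end{equation}
This is trivial if all the functions $t_jf_j$ and $t_jg_j$ vanish. Otherwise, apply Lemma \ref{iter} to the majorants of the families $(t_j^{1/2}f_j)$ and $(t_j^{1/2}g_j)$. We obtain a pair $(F,G)$ with $\sum t_j|f_j|^2\le|F|^2$, $\sum t_j|g_j|^2\le|G|^2$ and
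$$
\|F\|_\nu^2+\|G\|_\mu^2\le128\sum_jt_j\big(\|f_j\|_\nu^2+\|g_j\|_\mu^2\big).
$$
Now \eqref{onepair} gives \eqref{average}, for a choice of $C$ that does not depend on the family.

The set of $x\in\RR^n$ for which some $h\in\cK$ satisfies $\Psi_j(h)\le x_j$ for all $j$ is closed and convex. If it did not contain $0$, a separating hyperplane would give $t_j\ge0$ contradicting \eqref{average}. So the closed sets $\{h\in\cK:\Psi_{f,g,r}(h)\le0\}$ have the finite intersection property. By compactness they have a common point $h$. Letting $r\to1$, we get
\begin{equation}\label{carleson}
\int_\DD|h'f|^2\omega_\nu\,dA\le C\|f\|_\nu^2,\qquad\int_\DD|h'g|^2\omega_\mu\,dA\le C\|g\|_\mu^2
\end{equation}
for all $f\in\cD(\nu)$ and $g\in\cD(\mu)$.

Put $\varphi=e^h$. Since $|\varphi|^2\omega_\mu\asymp\omega_\nu$, it follows from \eqref{area} and \eqref{carleson} that
$$
\|\varphi f\|_\mu^2\lesssim|f(0)|^2+\int_\DD|f'+h'f|^2\omega_\nu\,dA\lesssim\|f\|_\nu^2.
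$$
In the same way $\|g/\varphi\|_\nu\lesssim\|g\|_\mu$. Thus multiplication by $\varphi$ is an isomorphism of $\cD(\nu)$ onto $\cD(\mu)$, and it intertwines the shifts.
\end{proof}

\subsubsection{Proof of the sufficiency}
Suppose that $N_\nu(\sigma)\le CN_\mu(\sigma)$ for all $\sigma$, and let $\rho=\omega_\nu/\omega_\mu$. Fix $f\in\cD(\nu)$ with $\|f\|_\nu=1$ and a finite set $Z\subset\DD$. We claim that some $g$ with $\|g\|_\mu\le2C$ satisfies
\begin{equation}\label{finite}
\re g(z)\ge\rho(z)^{1/2}|f(z)|,\qquad z\in Z.
\end{equation}
If not, we can strictly separate the compact convex set $\{(\re g(z))_{z\in Z}:\|g\|_\mu\le2C\}$ from the closed convex set $\{x\in\RR^Z:x_z\ge\rho(z)^{1/2}|f(z)|\text{ for all }z\}$. This gives numbers $b_z\ge0$ with
$$
2C\Big\|\sum_{z\in Z}b_zk_z^\mu\Big\|_\mu<\sum_{z\in Z}b_z\,\rho(z)^{1/2}|f(z)|.
$$
For $\sigma=\sum b_z\omega_\mu(z)^{-1/2}\delta_z$, the left side is $2CN_\mu(\sigma)$. The right side is $\int|f|\omega_\nu^{1/2}d\sigma$, which is at most $2N_\nu(\sigma)$ by \eqref{solid}. This contradiction proves the claim.

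The ball $\{\|g\|_\mu\le2C\}$ is weakly compact, and each condition in \eqref{finite} is weakly closed. So one function $g$ in this ball satisfies \eqref{finite} at every point of $\DD$. This is the first property in the definition of admissibility, and the second follows by exchanging $\mu$ and $\nu$. Proposition \ref{construct} completes the proof of Theorem \ref{thkernel}.\hfill$\Box$

\section{Capacity}

From now on the measures are carried by $\TT$. By Lemma \ref{major}, $c_\mu$ is countably subadditive. Hence, for nonnegative functions,
\begin{equation}\label{subadd}
\int\sup_ng_n\,dc_\mu\le\sum_n\int g_n\,dc_\mu,
\end{equation}
and $\mu$-polar sets may be ignored in such integrals. By monotonicity of $c_\mu$, we also have $\int g^p\,dc_\mu\asymp\sum_{n\in\ZZ}2^{np}c_\mu(\{g>2^n\})$ for $p=1,2$.

\begin{prop}\label{strong}
The following statements hold.
\begin{enumerate}
\item If $f\in\cD(\mu)$, then $\int(f^*)^2dc_\mu\lesssim\|f\|_\mu^2$.
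\item If $g:\TT\to[0,\infty]$ satisfies $\int g^2dc_\mu<\infty$, and $\varepsilon>0$, then there is $F\in\cD(\mu)$ such that
$$
\liminf_{r\to1}\re F(r\zeta)\ge g(\zeta)\quad\text{for all }\zeta\in\TT,\qquad\|F\|_\mu^2\lesssim\int g^2dc_\mu+\varepsilon.
$$
\item Each $f\in\cD(\mu)$ has a finite radial limit outside a $\mu$-polar set. If $f$ is cyclic, this limit is nonzero outside a $\mu$-polar set. Every $\mu$-polar set is negligible for $m+\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $n\in\ZZ$ and $s\in\RR$, let $T_n(s)=\min\big((s-2^{n-1})_+,2^{n-1}\big)$. We have $\sum_n|T_n(s)-T_n(s')|\le|s-s'|$ and $T_n(0)=0$, so
$$
\sum_n\|T_n(f^*)\|_\mu^2\le\|f^*\|_\mu^2.
$$
The set $\{f^*>2^n\}$ is open, and $2^{1-n}T_n(f^*)=1$ on it. Thus $\sum4^nc_\mu(\{f^*>2^n\})\le4\|f^*\|_\mu^2$, and Theorem \ref{maximal} applies.

(2) Choose open sets $U_n\supset\{g>2^n\}$ and functions $u_n\ge0$, with $u_n\ge1$ a.e. on $U_n$, such that
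$$
\sum_n4^n\|u_n\|_\mu^2\le\sum_n4^nc_\mu(\{g>2^n\})+\varepsilon.
$$
Let $F$ be the majorant of the family $(2^{n+1}u_n)$. Then $\liminf_{r\to1}\re F(r\zeta)\ge2^{n+1}$ at each $\zeta\in U_n$, which gives the assertion.

(3) Let $t>0$. For any polynomial $p$, the set where $\limsup_{r,s\to1}|f(r\zeta)-f(s\zeta)|>2t$ is contained in $\{(f-p)^*>t\}$. By (1) and the density of polynomials, it is $\mu$-polar. Likewise, the set where $f$ has radial limit $0$ is contained in $\{(1-pf)^*>1/2\}$ for any $p$, so it is $\mu$-polar when $f$ is cyclic. Finally, if $E$ is $\mu$-polar, then (2) gives $F\in\cD(\mu)$ with $\re F\to\infty$ radially on $E$, whereas $F$ has finite radial limits $(m+\mu)$-a.e.
\end{proof}

The next proposition transfers admissibility from the circle to the disc.

\begin{prop}\label{transfer}
Let $\rho:\TT\to(0,\infty)$ be a Borel function such that $d\nu\asymp\rho\,d\mu$. If $\rho$ is $(m+\mu)$-admissible, then $S_\mu$ and $S_\nu$ are similar.
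\end{prop}

\begin{proof}
Let $(F,G)$ be any pair given by Lemma \ref{iter} for $\tau=m+\mu$. Having positive real parts, $F$ and $G$ are outer. Since $|G/F|^2\asymp\rho$ $m$-a.e., we get $\log\rho\in L^1(m)$ and
\begin{equation}\label{inside}
|G/F|^2\asymp\widetilde\rho:=\exp P[\log\rho]\quad\text{in }\DD.
\end{equation}
Since $|G/F|^2\asymp\rho$ also holds $\mu$-a.e., we have
\begin{equation}\label{measures}
|G|^2d\mu\asymp|F|^2d\nu.
\end{equation}
The constants do not depend on the pair. By (1) and (2) of Lemma \ref{iter} and by \eqref{inside}, the function $\widetilde\rho$ is $A$-admissible. In view of Proposition \ref{construct}, it remains to prove that $\widetilde\rho\asymp\omega_\nu/\omega_\mu$.

Fix $z\in\DD$, and let $(F,G)$ be the pair associated with $f=s_z$ and $g=0$. By \eqref{szego},
\begin{equation}\label{peak}
|F(z)|\ge1,\qquad\|F\|_\nu^2+\|G\|_\mu^2\lesssim\omega_\nu(z).
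\end{equation}
From \eqref{quot} and the bound $(1-|z|^2)|q(z)|^2\le\|q\|_2^2$, we obtain
$$
\int_\TT|G(\zeta)-G(z)|^2\frac{1-|z|^2}{|\zeta-z|^2}\,d\mu(\zeta)\le\cD_\mu(G),
$$
and the analogous inequality for $F$ and $\nu$. Together with \eqref{measures}, these give
\begin{align*}
|G(z)|^2P[\mu](z)&\le2P[|G|^2\mu](z)+2\cD_\mu(G)\\
&\lesssim P[|F|^2\nu](z)+\cD_\mu(G)\\
&\lesssim|F(z)|^2P[\nu](z)+\cD_\nu(F)+\cD_\mu(G).
\end{align*}
We add the inequality $(1-|z|^2)|G(z)|^2\le\|G\|_2^2$ and use \eqref{peak}. The result is
$$
|G(z)|^2\omega_\mu(z)\lesssim|F(z)|^2\omega_\nu(z).
$$
By \eqref{inside}, $\widetilde\rho(z)\lesssim\omega_\nu(z)/\omega_\mu(z)$. Exchanging $\mu$ and $\nu$ replaces $\widetilde\rho$ by $1/\widetilde\rho$, and gives the reverse inequality.
\end{proof}

\subsection*{Proof of Theorem \ref{thcap}}
Suppose that \eqref{capcond} holds. For a Borel function $g\ge0$ we have $g\rho\le\sup_n2^{n+1}\rho\,\un_{\{g>2^n\}}$. So, by \eqref{subadd},
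\begin{equation}\label{choquet}
\int g\rho\,dc_\mu\lesssim\sum_{n\in\ZZ}2^nc_\nu(\{g>2^n\})\asymp\int g\,dc_\nu.
\end{equation}
Let $f\in\cD(\nu)$, $f\ne0$. By \eqref{choquet} and Proposition \ref{strong}(1), $\int\rho(f^*)^2dc_\mu\lesssim\|f\|_\nu^2$. Proposition \ref{strong}(2), with $\varepsilon=\|f\|_\nu^2$, then gives $G\in\cD(\mu)$ such that $\|G\|_\mu\lesssim\|f\|_\nu$ and $\rho^{1/2}|f|\le|G|$ $(m+\mu)$-a.e. The same argument applies with $(\mu,\nu,\rho)$ replaced by $(\nu,\mu,1/\rho)$. Hence $\rho$ is $(m+\mu)$-admissible, and the shifts are similar by Proposition \ref{transfer}.

Conversely, suppose that the shifts are similar. Let $\varphi$ be given by Lemma \ref{inter}, and let $\rho$ be the explicit function in the statement of the theorem. The function $\varphi$ is cyclic in $\cD(\mu)$, and $1/\varphi$ is cyclic in $\cD(\nu)$. By Proposition \ref{strong}(3), the set $E_0$ where $\varphi$ fails to have a finite nonzero radial limit is both $\mu$-polar and $\nu$-polar. By Lemma \ref{inter}, $\rho\asymp|\varphi|^2$ on $\TT\setminus E_0$.

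Let $E\subset\TT$ and $\varepsilon>0$. Choose $F\in\cD(\nu)$ as in Proposition \ref{strong}(2) for $g=\un_E$. Then $(\varphi F)^*\ge|\varphi|$ on $E\setminus E_0$, so
$$
\int_E\rho\,dc_\mu\lesssim\int\big((\varphi F)^*\big)^2dc_\mu\lesssim\|\varphi F\|_\mu^2\lesssim\|F\|_\nu^2\lesssim c_\nu(E)+\varepsilon.
$$
This is the second condition in \eqref{capcond}. The third is obtained in the same way from $1/\varphi$. For the first we use the growth of the powers of the shift, as in \cite{Ri}. For a polynomial $p$ and $n\ge1$, formula \eqref{shift} gives
$$
\|\varphi p\|_\mu^2+n\int|\varphi p|^2d\mu=\|z^n\varphi p\|_\mu^2\asymp\|z^np\|_\nu^2=\|p\|_\nu^2+n\int|p|^2d\nu.
$$
Dividing by $n$ and letting $n\to\infty$, we get $\int|p|^2|\varphi|^2d\mu\asymp\int|p|^2d\nu$. Every nonnegative continuous function on $\TT$ is a uniform limit of functions $|p|^2$. Hence $d\nu\asymp|\varphi|^2d\mu\asymp\rho\,d\mu$.\hfill$\Box$

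\medskip
We can now prove statement (ii) of the introduction.

\begin{coro}
If $S_\mu$ and $S_\nu$ are similar, then they are similar to $S_{\mu+\nu}$.
\end{coro}

\begin{proof}
Let $\varphi$ and $E_0$ be as above. Put $\psi=\max(1,|\varphi|)$ on $\TT\setminus E_0$ and $\psi=1$ on $E_0$. Then $d(\mu+\nu)\asymp\psi^2d\mu$. By Proposition \ref{transfer}, it suffices to check that $\psi^2$ is $(m+\mu)$-admissible for the pair $(\mu,\mu+\nu)$.

If $f\in\cD(\mu+\nu)$, then $f$ and $\varphi f$ belong to $\cD(\mu)$. Their majorant dominates $\psi|f|$ and has norm $\lesssim\|f\|_{\mu+\nu}$.

Now let $g\in\cD(\mu)$. Put $u_1=|g|$, $u_2=|g/\varphi|$ and $u=\min(u_1,u_2)=|g|/\psi$. Fix $\zeta\notin E_0$ at which $g$ has a finite radial limit, and put $\alpha_1=1$, $\alpha_2=|\varphi(\zeta)|$. Then $\psi(\zeta)u(\zeta)=\alpha_1u_1(\zeta)=\alpha_2u_2(\zeta)$. For a.e. $y\in\TT$,
$$
\min_i\alpha_iu_i(y)\le\psi(\zeta)u(y)\le\max_i\alpha_iu_i(y).
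$$
Indeed, for the first inequality take $i$ with $u_i(y)=u(y)$, and for the second take $i$ with $\alpha_i=\psi(\zeta)$. It follows that $\psi(\zeta)|u(y)-u(\zeta)|\le\max_i\alpha_i|u_i(y)-u_i(\zeta)|$, and so
$$
\psi(\zeta)^2\int_\TT\frac{|u(y)-u(\zeta)|^2}{|y-\zeta|^2}\,dm(y)\le\cD_\zeta(g)+|\varphi(\zeta)|^2\cD_\zeta(g/\varphi).
$$
Integrating against $\mu$, we get $\|u\|_{\mu+\nu}^2\lesssim\|g\|_\mu^2+\|g/\varphi\|_\nu^2\lesssim\|g\|_\mu^2$. The same inequality shows that $P[u]$ has radial limit $u(\zeta)$ at $\mu$-a.e. $\zeta$. Hence the majorant of $u$ in $\cD(\mu+\nu)$ dominates $|g|/\psi$ $(m+\mu)$-a.e., and has norm $\lesssim\|g\|_\mu$.
\end{proof}

\subsection*{Remarks}

{\bf(a)} {\it Operators that are not analytic.} If $T$ is a $2$-isometry, or more generally a completely hyperexpansive operator, then $\cH_\infty=\bigcap_nT^n\cH$ reduces $T$ and $T|\cH_\infty$ is unitary \cite{Sh}. So a cyclic such $T$ is unitarily equivalent to $U\oplus S_\mu$, with $U$ unitary, where one summand may be absent. A similarity between two such operators maps the two spaces $\cH_\infty$ onto each other, and induces a similarity of the quotients. Similar unitary operators are unitarily equivalent. Therefore $U\oplus S_\mu$ and $V\oplus S_\nu$ are similar if and only if $U$ and $V$ are unitarily equivalent and $\mu$, $\nu$ satisfy the condition of Theorem \ref{thkernel}.

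\medskip
{\bf(b)} {\it The Dirichlet shift.} We have $\omega_m\asymp1$, and $\cD(m)$ has an equivalent norm with reproducing kernel $1-\log(1-z\bar w)$. By Lemma \ref{dual} and \eqref{solid}, $\cE_m(\sigma)$ is comparable to $\iint\log(e/|1-\bar zw|)\,d\sigma(z)d\sigma(w)$. So (i) follows from Theorem \ref{thkernel}.

\medskip
{\bf(c)} {\it Distance weights.} We prove (iii). Ahlfors regularity means that $K$ carries a probability measure $\eta$ with $\eta(\{\zeta:|\zeta-x|\le t\})\asymp t^\delta$ for $x\in K$ and $0<t\le2$. Put $d(z)=\dist(z,K)$. If $x\in K$ and $t\le r\le 2$, then the set of $w\in\DD$ with $|w-x|\le r$ and $d(w)\le t$ has area $\asymp r^\delta t^{2-\delta}$. In particular $\int_\DD d^{-s}dA<\infty$ if and only if $s<2-\delta$. Summing over dyadic annuli centred at $z$, we find
\begin{align}
\int_K\frac{d\eta(\zeta)}{|1-\bar\zeta z|^s}&\asymp d(z)^{\delta-s}\qquad(s>\delta),\label{est1}\\
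\int_\DD\frac{d(w)^{-s}}{|z-w|}\,dA(w)&\lesssim d(z)^{1-s}\qquad(1<s<2-\delta).\label{est2}
\end{align}
Also $\omega_{\mu_\beta}\asymp d^\beta$ for $0<\beta<1$. The upper bound comes from $d(\zeta)^\beta\le d(z)^\beta+|\zeta-z|^\beta$. The lower bound holds because, as $\delta<1$, every arc $I$ contains an arc of comparable length on which $d\gtrsim|I|$.

For $\delta<\beta<1$ we have the Hardy inequality
\begin{equation}\label{hardy}
\int_\DD|f|^2d^{\beta-2}dA\lesssim\|f\|_{\mu_\beta}^2.
\end{equation}
Indeed, \eqref{repr} gives $|f(z)|\le2\int|Rf(w)|\,|z-w|^{-1}dA(w)$. So it suffices to show that the kernel $d(z)^{\beta/2-1}|z-w|^{-1}d(w)^{-\beta/2}$ defines a bounded operator on $L^2(dA)$. This follows from \eqref{est2} and Schur's test with the function $d^{-p}$, where $1-\beta/2<p<1-\delta+\beta/2$.

Let $0<\beta<\gamma<1$. Fix $s\in(\delta,1)$ and put $\Phi(z)=\int(1-\bar\zeta z)^{-s}d\eta(\zeta)$. The integrand has argument at most $s\pi/2$ in modulus, so \eqref{est1} gives $|\Phi|\asymp d^{\delta-s}$ and $|\Phi'/\Phi|\lesssim1/d$. A real multiple $h$ of $\log\Phi$ therefore satisfies $|e^h|^2\asymp d^{\gamma-\beta}$ and $|h'|\lesssim1/d$. If $\beta>\delta$, then \eqref{hardy} gives \eqref{carleson} for $\mu=\mu_\beta$ and $\nu=\mu_\gamma$, and the shifts are similar.

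Suppose next that $\beta\le\delta$ and that the shifts are similar. By Lemma \ref{inter}, some $f\in\cD(\mu_\gamma)$ satisfies $|f|^2\asymp d^{\beta-\gamma}$. Choose $\gamma'\in(\delta,1)$ with $\gamma\le\gamma'\le\delta+\gamma-\beta$. Then $f\in\cD(\mu_{\gamma'})$, and \eqref{hardy} gives $\int d^{\beta-\gamma+\gamma'-2}dA<\infty$. This is impossible, since $\beta-\gamma+\gamma'\le\delta$.

Finally, the estimate \eqref{diag} of \cite{EEK} gives, for every $\beta\in(0,1)$,
$$
\cE_{\mu_\beta}(\delta_z)\asymp d(z)^\beta k^{\mu_\beta}(z,z)\asymp1+\log\frac{d(z)}{1-|z|},
$$
and the right side does not depend on $\beta$. By \eqref{solid} and the triangle inequality,
$$
\tfrac12\max_ja_jN_\mu(\delta_{z_j})\le N_\mu\Big(\sum_{j=1}^na_j\delta_{z_j}\Big)\le n\max_ja_jN_\mu(\delta_{z_j}).
$$
So $\cE_{\mu_\beta}$ and $\cE_{\mu_\gamma}$ are comparable on measures with at most $n$ atoms, whether or not the shifts are similar.

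\begin{thebibliography}{99}

\bibitem{Al} A. Aleman, The multiplication operator on Hilbert spaces of analytic functions, Habilitationsschrift, FernUniversit\"at Hagen, 1993.

\bibitem{BEEH} H. Bahajji-El Idrissi, O. El-Fallah, Y. Elmadani, A. Hanine, Superharmonically weighted Dirichlet spaces, arXiv:2605.13787.

\bibitem{Be} D. B\'ekoll\'e, In\'egalit\'es \`a poids pour le projecteur de Bergman dans la boule unit\'e de $\CC^n$, Studia Math. 71 (1982) 305--323.

\bibitem{BD} A. Beurling, J. Deny, Dirichlet spaces, Proc. Nat. Acad. Sci. USA 45 (1959) 208--215.

\bibitem{Ch} G. R. Chac\'on, Carleson measures on Dirichlet-type spaces, Proc. Amer. Math. Soc. 139 (2011) 1605--1615.

\bibitem{CJR} R. Coifman, P. W. Jones, J. L. Rubio de Francia, Constructive decomposition of BMO functions and factorization of $A_p$ weights, Proc. Amer. Math. Soc. 87 (1983) 675--676.

\bibitem{EEK} O. El-Fallah, Y. Elmadani, K. Kellay, Kernel estimate and capacity in Dirichlet type spaces, arXiv:1411.1036.

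\bibitem{Fan} K. Fan, Minimax theorems, Proc. Nat. Acad. Sci. USA 39 (1953) 42--47.

\bibitem{GP} S. Ghara, A. Patra, Inner multipliers, similarity and invariant subspaces for a class of harmonically weighted Dirichlet spaces, arXiv:2609.16988.

\bibitem{G} D. Guillot, Fine boundary behavior and invariant subspaces of harmonically weighted Dirichlet spaces, Complex Anal. Oper. Theory 6 (2012) 1211--1230.

\bibitem{Ki} J. Kinnunen, The Hardy--Littlewood maximal function of a Sobolev function, Israel J. Math. 100 (1997) 117--124.

\bibitem{Kis} S. V. Kislyakov, Interpolation of $H^p$-spaces: some recent developments, Israel Math. Conf. Proc. 13 (1999) 102--140.

\bibitem{KT} H.-K. Kwon, S. Treil, Similarity of operators and geometry of eigenvector bundles, Publ. Mat. 53 (2009) 417--438.

\bibitem{Lu} D. H. Luecking, Representation and duality in weighted spaces of analytic functions, Indiana Univ. Math. J. 34 (1985) 319--336.

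\bibitem{Ma} V. G. Maz'ya, Sobolev Spaces, Springer, Berlin, 1985.

\bibitem{Ri} S. Richter, A representation theorem for cyclic analytic two-isometries, Trans. Amer. Math. Soc. 328 (1991) 325--349.

\bibitem{RS} S. Richter, C. Sundberg, A formula for the local Dirichlet integral, Michigan Math. J. 38 (1991) 355--379.

\bibitem{Sh} S. Shimorin, Wold-type decompositions and wandering subspaces for operators close to isometries, J. Reine Angew. Math. 531 (2001) 147--189.

\end{thebibliography}
\end{document}
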